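\documentclass[a4paper,11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{theoremint}{Theorem}
\renewcommand{\thetheoremint}{\Alph{theoremint}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{observation}[thm]{Observation}
\newtheorem{example}[thm]{Example}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}}
\newcommand{\PrV}{\mathrm{Pr}_V}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\colim}{colim}

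\title{Unfolding of symmetric monoidal $(\infty,n)$-categories\\ without duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haugseng--Nikolaus and Heine have shown that symmetric monoidal
$(\infty,n)$-categories with enough duals and adjoints unfold into chain
complexes of rigid symmetric monoidal $\infty$-categories. We remove the
dualizability hypotheses. Every categorical chain complex, rigid or not, is
the unfolding of a unique sequence of higher categories satisfying a
projection formula, and this formula characterizes the sequences whose
outgoing maps are determined by unfolding. In the complete case duals can be
replaced by internal Homs, which need only exist as ind-objects. Without any
hypothesis, the complete comparison fails in both directions. The
equivalences extend to $(\infty,\infty)$-categories and categorical spectra.

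We also answer a question of Haugseng and Nikolaus by showing that every left
$(n+1)$-rigid symmetric monoidal $(\infty,n)$-category is an
$\infty$-groupoid.
\end{abstract}

\tableofcontents

\section{Introduction}

In a strict higher groupoid with a compatible abelian group structure, a cell
from $x$ to $y$ can be translated to a cell from $0$ to $y-x$. Everything is
then visible from the origin, which is why such an object amounts to a chain
complex. Lurie proposed a categorical version of this principle
\cite[\S3.3]{LurieCob}, in which duals and adjoints play the part of
subtraction: a symmetric monoidal $(\infty,n)$-category should be determined
by the $\infty$-categories of cells that start at the tensor unit. This
\emph{unfolding equivalence} was recently proved by Haugseng and Nikolaus
\cite{HN} for left rigid higher categories, and by Heine \cite{Heine} in the
setting of categorical spectra with adjoints.

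Duals are scarce, however. The Morita $(\infty,3)$-category of presentably
monoidal $\infty$-categories does not have enough of them, and they are
usually lost on passing to presheaves. On the other side of the equivalence,
the definition of a categorical chain complex makes sense for arbitrary
symmetric monoidal $\infty$-categories. It is therefore natural to ask:
\begin{quote}
What do categorical chain complexes classify when no duals are assumed?
\end{quote}
We answer this for all categorical chain complexes. We also show that the
reconstruction of a single higher category from its complex requires only a
weak form of internal Homs.

\subsection*{Main results}

In this paper a \emph{categorical chain complex of length $\ell$} consists of
pullback squares of symmetric monoidal $\infty$-categories
\[
\begin{tikzcd}
Z_k \ar[r]\ar[d] & C_k \ar[d,"\partial_k"]\\
0 \ar[r] & Z_{k-1},
\end{tikzcd}
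\qquad 1\le k\le \ell,
\]
where $\partial_k$ is a cocartesian fibration compatible with the tensor
product. \emph{No object is required to have a dual.} We also put $C_0=Z_0$
and $Z_{-1}=0$. The fibre $\phi_k(z)$ of $\partial_k$ over $z$ is a module
over $Z_k=\phi_k(\one)$. The complex is \emph{complete} if $Z_{k-1}(\one,z)$
is the space of objects of $\phi_k(z)$ for all $k\ge1$ and all $z$. A
symmetric monoidal $(\infty,n)$-category $X$ unfolds to the complete complex
\[
Z_k=\iota_1\Omega^kX,\qquad \phi_k(z)=\iota_1\bigl(\Omega^{k-1}X(\one,z)\bigr),
\]
where $\Omega X=X(\one,\one)$ and $\iota_j$ denotes the $j$-core.

A \emph{$k$-layer} of $X$ is the higher category $H$ of all $k$-morphisms
with a given boundary; for $k=0$ this is $X$ itself. It is a module over
$\Omega^kX$. We call a module $H$ \emph{closed} if all the enriched
presheaves $w\mapsto H(w\otimes f,g)$ are representable, and
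\emph{ind-closed} if they are filtered colimits of representables
(Definition~\ref{def:indclosed}). We say that $X$ is \emph{layerwise
(ind-)closed} if its $k$-layers are so for $k\le n-2$, and that a complex of
length $\ell$ is \emph{(ind-)closed} if the fibres of $\partial_k$ are so for
$0\le k<\ell$.

\begin{theoremint}\label{intro:complete}
For $1\le n\le\infty$, unfolding is an equivalence between layerwise
ind-closed symmetric monoidal $(\infty,n)$-categories and complete ind-closed
categorical chain complexes of length $n-1$. It restricts to an equivalence
between the closed objects on the two sides.
\end{theoremint}

See Theorem~\ref{thm:complete} and Corollary~\ref{cor:infinite}. Left rigid
higher categories are layerwise closed, so this contains
\cite[Theorem~A]{HN}. One would like to drop the hypothesis altogether, but
this is impossible: for every $n\ge2$, the functor from symmetric monoidal
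$(\infty,n)$-categories to complete complexes is neither conservative nor
essentially surjective (Examples~\ref{ex:conservative}
and~\ref{ex:surjective}).

There is nevertheless an exact statement covering all complexes. Consider
sequences $A_1\to\dots\to A_n$ of symmetric monoidal functors, where $A_j$ is
an $(\infty,j)$-category. Such a sequence unfolds to the complex with
$Z_k=\Omega^kA_{k+1}$ and $\phi_k(z)=\Omega^{k-1}A_{k+1}(\one,z)$. We call it
\emph{affine} if each $A_{k+1}\to A_{k+2}$ is $k$-surjective and, for all
parallel $k$-morphisms $f,g$ of $A_{k+1}$, the canonical functor
\[
\colim_{z\in Z_k,\ z\otimes f\to g}\ \phi_{k+1}(z)\longrightarrow A_{k+2}(f,g)
\]
is an equivalence. Informally, the new cells are obtained by gluing cells
that start at the unit onto old ones.

\begin{theoremint}\label{intro:affine}
For $1\le n\le\infty$, unfolding is an equivalence between affine sequences
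of length $n$ and all categorical chain complexes of length $n-1$. Its
inverse is left adjoint to unfolding on arbitrary sequences. In particular, a
sequence is affine if and only if unfolding induces equivalences on all
mapping spaces out of it.
\end{theoremint}

This is Theorem~\ref{thm:affine} together with Corollary~\ref{cor:infinite},
where we also extend both theorems to unbounded complexes. The skeletal
sequences of \cite{HN} are automatically affine, which gives
\cite[Theorem~C]{HN}. Already in length two, rigidity is what makes the
condition automatic (Proposition~\ref{prop:sharp}).

Ind-closedness is sufficient, but not necessary, for the cores of $X$ to form
an affine sequence. For instance, the cores of any symmetric monoidal
$\infty$-category do so. The exact condition is that of
Theorem~\ref{intro:affine}; the merit of ind-closedness is that it can be
read off directly on either side.

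\subsection*{Examples and applications}

Every symmetric monoidal $(\infty,n)$-category maps to a large layerwise
closed one by a functor that is an equivalence on all $(n-1)$-layers. The
corresponding statement for left rigid targets is false
(Proposition~\ref{prop:hull} and Example~\ref{ex:fin}). Further examples come
from Morita theory and from complexes with finite colimits. The spectrum
obtained by localizing an affine sequence is built from the localized chains
by cofibre sequences (Corollary~\ref{cor:cofibre}).

Haugseng and Nikolaus ask in \cite[\S3.5]{HN} whether one level of rigidity
beyond the range of their theorem forces all cells to be invertible. They
prove this for $n=1$ and leave it open for $n\geq2$. The formula for internal
Homs in a layer settles it (Theorem~\ref{thm:groupoid}).

\begin{theoremint}\label{intro:groupoid}
Every left $(n+1)$-rigid symmetric monoidal $(\infty,n)$-category is an
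$\infty$-groupoid.
\end{theoremint}

\subsection*{Outline of the proof}

The functor $\phi_{k+1}$ is a commutative algebra for Day convolution on
$\Fun(Z_k,\Cat_1)$. The free modules on corepresentable functors form a
symmetric monoidal $(\infty,2)$-category $Z'$ under $Z_k$. Given $A_{k+1}$
with $\Omega^kA_{k+1}=Z_k$, we define $A_{k+2}$ as the pushout of
\[
A_{k+1}\longleftarrow B^kZ_k\longrightarrow B^kZ',
\]
where $B$ denotes delooping. The main point is that all layers of this
pushout can be computed by base change, whether or not duals exist. This
gives Theorem~\ref{intro:affine}.

In the ind-closed case the colimits above are filtered, so they commute with
cores. Completeness of the complex then forces the sequence to be a tower of
cores. A second use of base change shows that ind-closedness persists up the
tower, which gives Theorem~\ref{intro:complete}.

\subsection*{Related work}

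The unfolding functor and the notion of completeness are those of
\cite{LurieCob,HN}. The complexes in \cite{HN,Heine} have duals, except
possibly in the top degree of their ``weak'' variants. The closed case of
Theorem~\ref{intro:complete} for $n=2$ is part of Haugseng's reconstruction
theorem \cite{closed}, which also treats lax functors and general
enrichments. That theorem is proved under an explicitly stated assumption on
enriched $\infty$-operads, and is the starting point of \cite{HN}. Our proofs
do not use it.

We rely instead on enriched presheaves, in the form given by Reutter and
Zetto \cite{RZ}. Proposition~\ref{prop:kleisli} is an enriched Kleisli
version of the familiar recognition of module categories by a projection
formula; compare \cite[\S5]{MNN}. The word ``affine'' is chosen by analogy
with higher affineness for presentable categories, as in \cite{Stefanich}. We
do not treat non-symmetric monoidal structures. Forthcoming work of Dauser on
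unfolding monoidal higher categories is announced in \cite{HN}.

\subsection*{Organization}

Section~\ref{sec:background} collects the facts we quote and sets up layers
and unfolding. The finite cases of Theorems~\ref{intro:complete}
and~\ref{intro:affine} are proved in Section~\ref{sec:unfolding}.
Section~\ref{sec:extensions} treats infinite complexes, localization and
counterexamples. Section~\ref{sec:examples} contains the rigid case,
Theorem~\ref{intro:groupoid} and the examples.

\subsection*{Notation}

\begin{itemize}
\item $\Cat_n$ is the $\infty$-category of small $(\infty,n)$-categories, and
$\SM_n=\CAlg(\Cat_n)$. Symmetric monoidal functors are strong unless we say
otherwise.
\item The inclusions $\Cat_j\subseteq\Cat_n$ preserve limits and colimits.
Their right adjoints $\iota_j$ preserve filtered colimits.
\item $B\colon\SM_n\to\SM_{n+1}$ is the fully faithful left adjoint of
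$\Omega$ \cite[\S6.3]{GH}.
\item We often use the same letter for a cell and its image under a functor.
\end{itemize}

\section{Background}\label{sec:background}

We recall what we need about enriched presheaves in \S\ref{sec:presheaves},
introduce layers in \S\ref{sec:layers}, and define unfolding in
\S\ref{sec:complexes}.

\subsection{Enriched presheaves and modules}\label{sec:presheaves}

Let $V=\Cat_m$, so that $V$-enriched $\infty$-categories are
$(\infty,m+1)$-categories, and let $\PrV=\Mod_V(\PrL)$. For a small
$V$-category $X$, write $QX\in\PrV$ for the $\infty$-category of $V$-functors
$X\to V$, that is, of enriched presheaves on $X^{\op}$. Put $h^x=X(x,-)$. A
functor $F\colon X\to Y$ induces $F_!\colon QX\to QY$ in $\PrV$, whose right
adjoint $F^*$ is restriction.

\begin{thm}[\cite{Hinich,BenMoshe,RZ}]\label{thm:presheaves}\
\begin{enumerate}
\item[(i)] The Yoneda embedding $h\colon X^{\op}\to QX$ is fully faithful,
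and $h^x$ corepresents evaluation at $x$. Restriction along $h$ identifies
maps $QX\to N$ in $\PrV$ with $V$-functors $X^{\op}\to N$.
\item[(ii)] The functor $Q\colon\Cat_{m+1}\to\PrV$ is symmetric monoidal,
compatibly with $h$.
\item[(iii)] Let $Y$ be a small full $V$-subcategory of $N\in\PrV$. Suppose
that the functors $N(y,-)\colon N\to V$ for $y\in Y$ preserve colimits and
the $V$-action, and are jointly conservative. Then $Q(Y^{\op})\to N$ is an
equivalence.
\end{enumerate}
\end{thm}

It follows that $Q$ preserves colimits and relative tensor products, and that
(i) also holds for symmetric monoidal functors. If $X$ is an
$\infty$-category, then $QX=\Fun(X,V)$, and $F_!$ is left Kan extension for
functors between $\infty$-categories. If $X$ is moreover symmetric monoidal,
then $QX$ carries Day convolution, and its commutative algebras are the lax
symmetric monoidal functors $X\to V$.

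\begin{thm}[{\cite[4.8.4.6, 4.8.5.21]{HA}}]\label{thm:modules}
Let $P\in\CAlg(\PrL)$ and $\phi\in\CAlg(P)$.
\begin{enumerate}
\item[(i)] For a $P$-module $N$ in $\PrL$, we have
$\Mod_\phi(P)\otimes_PN\simeq\Mod_\phi(N)$.
\item[(ii)] For $G\colon P\to P'$ in $\CAlg(\PrL)$ with right adjoint $G^R$,
there is a natural equivalence
$\Map_{P/}(\Mod_\phi(P),P')\simeq\Map_{\CAlg(P)}(\phi,G^R\one)$.
\end{enumerate}
\end{thm}

\subsection{Layers}\label{sec:layers}

\begin{defn}
The only \emph{$0$-layer} of a higher category $M$ is $M$ itself. Its
\emph{$(k+1)$-layers} are the $H(f,g)$, where $H$ is a $k$-layer and
$f,g\in H$. A functor $M\to M'$ takes each $k$-layer $H$ to a $k$-layer of
$M'$, which we denote by $H'$. The functor is \emph{$k$-surjective} if
$H\to H'$ is essentially surjective for all $i$-layers $H$ with $i\le k$.
\end{defn}

If $M\to M'$ is $k$-surjective, then for $i\le k+1$ every $i$-layer of $M'$
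is equivalent to one of the form $H'$. If it is also an equivalence on all
$(k+1)$-layers, then it is an equivalence, by descending induction through
the layers.

\begin{observation}\label{obs:linear}
Let $M$ be a module over $R\in\SM_{m+1}$. Through $B\Omega R\to R$, the
$\infty$-category $QM$ is a module over
$Q(B\Omega R)\simeq\Mod_{\Omega R}(V)$. Hence $M$ is enriched in
$\Omega R$-modules, with the action $R(\one,\one)\times M(f,g)\to M(f,g)$
given by the tensor product. Moreover, $R$-linear functors, such as
$-\otimes f\colon R\to M$, respect this enrichment. By iteration, every
$k$-layer of $M$ is an $\Omega^kR$-module, naturally in $(R,M)$. This applies
in particular to $M=R$, for which $\Omega^kR$ is itself a $k$-layer.
\end{observation}

For $f,g\in M$ we write
\[
I(f,g)=\iota_1R\times_{\iota_1M}(\iota_1M)_{/g}
\]
for the $\infty$-category of pairs $(z\in R,\ z\otimes f\to g)$.

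\subsection{Sequences and complexes}\label{sec:complexes}

Let $\Ch_0=\SM_1$. Let $\Ch_1\to\SM_1$ be the cartesian fibration with fibre
$\CAlg(\Fun(Z,\Cat_1))$ over $Z$, where transport is by restriction. By
straightening, an object $(Z,\phi)$ of $\Ch_1$ is the same as a symmetric
monoidal functor $\partial\colon C\to Z$ that is a cocartesian fibration,
with cocartesian morphisms closed under tensor products \cite[\S2.2]{HN}.
Define
\[
\Ch_\ell=\Ch_{\ell-1}\times_{\SM_1}\Ch_1,
\]
matching the top cycles $Z_{\ell-1}=\phi_{\ell-1}(\one)$ with the base of the
new fibration. This is the definition of \cite[\S3.6]{HN} with rigidity
omitted. A complex is complete if the unit maps
$Z_{k-1}(\one,z)\to\iota_0\phi_k(z)$ are equivalences.

Let $\Seq_n\subseteq\Fun([n-1],\SM_n)$ be the full subcategory of sequences
$A_1\to\dots\to A_n$ with $A_j\in\SM_j$. The \emph{unfolding} functor
$U\colon\Seq_n\to\Ch_{n-1}$ is given by
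\[
Z_k=\Omega^kA_{k+1},\qquad
\phi_{k+1}=\Omega^kA_{k+2}(\one,-)|_{Z_k}.
\]
Here $\phi_{k+1}$ is the restriction of the unit of $Q(\Omega^kA_{k+2})$.
This provides its lax symmetric monoidal structure, and also its naturality,
since the unit is the initial commutative algebra. The functor
$X\mapsto(\iota_1X\to\dots\to\iota_nX)$ embeds $\SM_n$ fully faithfully in
$\Seq_n$, and we write $UX$ for the unfolding of this tower.

\section{Unfolding without duals}\label{sec:unfolding}

We first describe a class of functors along which base change can be computed
(\S\ref{sec:kleisli}). In \S\ref{sec:attach} we use it to attach one degree
of a complex to a higher category. Theorem~\ref{intro:affine} follows in
\S\ref{sec:affine}, and Theorem~\ref{intro:complete} in
\S\ref{sec:complete}. Throughout this section $n$ is finite.

\subsection{Affine functors and base change}\label{sec:kleisli}

Let $F\colon R\to R'$ be a morphism of $\SM_{m+1}$, and put
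\[
\phi_F=F^*\one=R'(\one,F-)\in\CAlg(QR).
\]
Suppose that $M$ is an $R$-module, $M'$ is an $R'$-module, and
$G\colon M\to M'$ is $R$-linear. For $f\in M$, the map
$G_!(\phi_F\otimes h^f)\simeq F_!F^*\one\otimes h^{Gf}\to h^{Gf}$ is adjoint
to a \emph{projection map}
\[
\theta_f\colon\phi_F\otimes h^f\longrightarrow M'(Gf,G-)\qquad\text{in }QM.
\]

\begin{defn}
We call $F$ \emph{affine} if it is essentially surjective and the projection
maps for $G=F$ are equivalences.
\end{defn}

\begin{propn}\label{prop:kleisli}
Let $R\in\SM_{m+1}$.
\begin{enumerate}
\item[(i)] The functor $(\SM_{m+1})_{R/}\to\CAlg(QR)$, $F\mapsto\phi_F$, has
a fully faithful left adjoint $\phi\mapsto R_\phi$. Its image consists of the
affine functors.
\item[(ii)] If $R\to R'$ is affine and $M$ is an $R$-module, then
$G\colon M\to M'=R'\otimes_RM$ is essentially surjective, and all its
projection maps are equivalences.
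\end{enumerate}
\end{propn}

\begin{proof}
(i) Let $R_\phi^{\op}$ be the full $V$-subcategory of $\Mod_\phi(QR)$ on the
free modules $\phi\otimes h^x$. These are closed under tensor products, so we
obtain an essentially surjective symmetric monoidal functor
$j\colon R\to R_\phi$. The module $\phi\otimes h^x$ corepresents the
forgetful functor followed by evaluation at $x$. These functors preserve
colimits and the $V$-action, and are jointly conservative. By
Theorem~\ref{thm:presheaves}(iii), we therefore have
$QR_\phi\simeq\Mod_\phi(QR)$ as commutative algebras under $QR$. Under this
equivalence $j_!$ is the free module functor. Hence $\phi_j\simeq\phi$, and
$j$ is affine.

For any $F\colon R\to R'$ there are natural equivalences
\begin{align*}
\Map_{R/}(R_\phi,R')
&\simeq\Map_{R^{\op}/}(R_\phi^{\op},QR')\\
&\simeq\Map_{QR/}(\Mod_\phi(QR),QR')\simeq\Map_{\CAlg(QR)}(\phi,\phi_F).
\end{align*}
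The first holds because $j$ is essentially surjective and the Yoneda
embedding is fully faithful. The others are
Theorems~\ref{thm:presheaves}(i) and~\ref{thm:modules}(ii). This gives the
left adjoint, and its unit is the equivalence $\phi\simeq\phi_j$.

By naturality of the projection maps, $\theta_x$ for $F$ factors as
\[
\phi_F\otimes h^x\xrightarrow{\ \sim\ }R_{\phi_F}(jx,j-)\longrightarrow R'(Fx,F-),
\]
where the second map is induced by the counit. Thus the counit is fully
faithful and essentially surjective exactly when $F$ is affine.

(ii) Write $R'=R_\phi$. Since $Q$ preserves relative tensor products,
Theorem~\ref{thm:modules}(i) gives
\[
QM'\simeq\Mod_\phi(QR)\otimes_{QR}QM\simeq\Mod_\phi(QM),
\]
with $G_!$ the free module functor. So $\phi\otimes h^f\to G^*G_!h^f$ is an
equivalence.

The category $M'$ is the colimit of a bar construction with zeroth term
$R'\times M$. The colimit cocone factors through the full subcategory on the
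image of that term. The inclusion of this subcategory therefore has a
section, and is an equivalence. Finally, the image of $(Fx,f)$ is
$G(x\otimes f)$, and $F$ is essentially surjective. Hence so is $G$.
\end{proof}

\begin{observation}\label{obs:two cases}
We need the projection map in two situations.
\begin{enumerate}
\item[(a)] If $R$ and $M$ are $\infty$-categories, then $-\otimes h^f$ is
left Kan extension along $-\otimes f\colon R\to M$. The value of $\theta_f$
at $g$ is thus
\begin{equation}\label{eq:theta}
\colim_{z\in I(f,g)}R'(\one,z)\longrightarrow M'(f,g).
\end{equation}
It sends $u\colon\one\to z$, in the term indexed by
$v\colon z\otimes f\to g$, to $v\circ(u\otimes f)$.
\item[(b)] For any $S\to S'$ in $\CAlg(V)$, the functor $BS\to BS'$ is
affine, because every object is equivalent to $\one$ and $\theta_\one$ is
always an equivalence. Here $Q(BS)\simeq\Mod_S(V)$, and the value of
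$\theta_f$ at $g$ is the $S'$-linear extension
\[
S'\otimes_SM(f,g)\longrightarrow M'(f,g)
\]
of the map induced by $G$.
\end{enumerate}
\end{observation}

\subsection{Attaching one degree}\label{sec:attach}

\begin{lemma}\label{lem:base change}
Let $R\to R'$ be a morphism of $\SM_m$. Let $M\in\Cat_{m+k}$ be a
$B^kR$-module, and put $M'=B^kR'\otimes_{B^kR}M$. For every $i$-layer $H$ of
$M$ with $i\le k$, the canonical map
\[
B^{k-i}R'\otimes_{B^{k-i}R}H\longrightarrow H'
\]
is an equivalence. If $i<k$, then $H\to H'$ is essentially surjective.
\end{lemma}

\begin{proof}
The equivalence holds by definition for $i=0$. Suppose it holds for $H$, with
$i<k$, and put $S=B^{k-i-1}R$ and $S'=B^{k-i-1}R'$. Then
$H'\simeq BS'\otimes_{BS}H$. By Proposition~\ref{prop:kleisli}(ii) and
Observation~\ref{obs:two cases}(b), the functor $H\to H'$ is essentially
surjective and $S'\otimes_SH(f,g)\simeq H'(f,g)$ for all $f,g$. The latter is
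the claim for the $(i+1)$-layers.
\end{proof}

\begin{defn}\label{def:kaffine}
Let $A\in\SM_{k+1}$ and $A'\in\SM_{k+2}$, and put $Z=\Omega^kA$ and
$Z'=\Omega^kA'$. A symmetric monoidal functor $A\to A'$ is \emph{$k$-affine}
if it is $k$-surjective and, for every $k$-layer $H$ of $A$ and all
$f,g\in H$, the projection map
\begin{equation}\label{eq:kaffine}
\colim_{z\in I(f,g)}Z'(\one,z)\longrightarrow H'(f,g)
\end{equation}
is an equivalence of $\infty$-categories. Here $I(f,g)$ is formed for the
$Z$-module $H$. A sequence is \emph{affine} if each $A_{k+1}\to A_{k+2}$ is
$k$-affine.
\end{defn}

\begin{propn}\label{prop:attach}
Let $A\in\SM_{k+1}$ and $Z=\Omega^kA$. The functor
\[
\Phi\colon(\SM_{k+2})_{A/}\longrightarrow\CAlg(\Fun(Z,\Cat_1)),\qquad
A'\longmapsto\Omega^kA'(\one,-)|_Z,
\]
has a fully faithful left adjoint, given by
\[
\phi\longmapsto A_\phi=B^kZ_\phi\otimes_{B^kZ}A.
\]
Its image consists of the $k$-affine functors.
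\end{propn}

\begin{proof}
Pushouts of commutative algebras are relative tensor products, and $B^k$ is
left adjoint to $\Omega^k$. So
$\Omega^k\colon(\SM_{k+2})_{A/}\to(\SM_2)_{Z/}$ has the left adjoint
$Z'\mapsto B^kZ'\otimes_{B^kZ}A$. Composing with
Proposition~\ref{prop:kleisli}(i) gives the left adjoint of $\Phi$.

By Lemma~\ref{lem:base change}, the functor $A\to A_\phi$ is essentially
surjective on $i$-layers for $i<k$. On $k$-layers it is
$H\to Z_\phi\otimes_ZH$. Taking $H=Z$ shows that $Z_\phi\to\Omega^kA_\phi$ is
an equivalence, so the unit $\phi\to\Phi(A_\phi)$ is an equivalence. For
general $H$, Proposition~\ref{prop:kleisli}(ii) and \eqref{eq:theta} show
that $A\to A_\phi$ is $k$-affine.

Conversely, let $A\to A'$ be $k$-affine, put $\phi=\Phi(A')$, and consider
the counit $\epsilon\colon A_\phi\to A'$. It is $k$-surjective, since both
functors out of $A$ are. Every $(k+1)$-layer of $A_\phi$ is obtained from a
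pair $f,g$ in a $k$-layer of $A$. On this layer, \eqref{eq:kaffine} for the
source and target identifies $\epsilon$ with the colimit over $I(f,g)$ of the
equivalence $\Phi(\epsilon)$. Hence $\epsilon$ is an equivalence.
\end{proof}

We record a consequence of \eqref{eq:kaffine} for later use.

\begin{lemma}\label{lem:all w}
Let $A\to A'$ be $k$-affine. In the notation of
Definition~\ref{def:kaffine}, the canonical map
\[
\colim_{z\in I(f,g)}Z'(w,z)\longrightarrow H'(w\otimes f,g)
\]
is an equivalence for every $w\in Z$.
\end{lemma}

\begin{proof}
This map is the value at $g$ of the second arrow in
\[
\phi\otimes h^w\otimes h^f\xrightarrow{\ \theta_w\otimes h^f\ }
Z'(w,-)|_Z\otimes h^f\longrightarrow H'(w\otimes f,-)|_H,
\]
where $\phi=\Phi(A')$. The composite is $\theta_{w\otimes f}$, which is an
equivalence. So is $\theta_w$, since $Z$ is itself a $k$-layer.
\end{proof}

\subsection{Affine sequences}\label{sec:affine}

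\begin{thm}\label{thm:affine}
The functor $U\colon\Seq_n\to\Ch_{n-1}$ has a fully faithful left adjoint,
whose image consists of the affine sequences.
\end{thm}

\begin{proof}
We prove the following by induction on $n$:
\begin{enumerate}
\item[(a)] every complex is equivalent to $UA$ for an affine sequence $A$;
\item[(b)] if $A$ is affine and $A'$ is arbitrary, then
$\Map(A,A')\to\Map(UA,UA')$ is an equivalence.
\end{enumerate}
For $n=1$ the functor $U$ is the identity. Let $n=k+2$.

For (a), realize the complex without its top degree by an affine sequence
$A_1\to\dots\to A_{k+1}$. Then put $A_{k+2}=(A_{k+1})_{\phi_{k+1}}$.
Proposition~\ref{prop:attach} shows that the resulting sequence is affine and
has the required unfolding.

For (b), forget the top term on both sides. The map on the resulting mapping
spaces is an equivalence by induction, so it suffices to compare fibres. Fix
a map of truncated sequences, and let $\gamma\colon Z_k\to Z'_k$ be the
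induced functor. The map on fibres is
\[
\Map_{A_{k+1}/}(A_{k+2},A'_{k+2})\longrightarrow
\Map_{\CAlg(\Fun(Z_k,\Cat_1))}(\phi_{k+1},\phi'_{k+1}\circ\gamma).
\]
It is induced by $\Phi$, and is an equivalence by
Proposition~\ref{prop:attach}.

By (a) and (b), for every complex $K$ the functor $\Map(K,U-)$ is
corepresented by an affine sequence $A$ with $K\simeq UA$. So the left
adjoint exists and has invertible unit. By (b), every affine sequence lies in
its image.
\end{proof}

The last assertion of Theorem~\ref{intro:affine} follows: by the Yoneda
lemma, the conclusion of (b) holds for all $A'$ exactly when the counit at
$A$ is an equivalence.

\subsection{Ind-closed layers and complete complexes}\label{sec:complete}

\begin{defn}\label{def:indclosed}
Let $H$ be a module over $R\in\SM_m$, with $m\geq1$. For $f,g\in H$ and
$w\in R$ there is a canonical map of $\Omega R$-modules
\[
\kappa\colon\colim_{z\in I(f,g)}R(w,z)\longrightarrow H(w\otimes f,g).
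\]
We call $H$ \emph{ind-closed} if every $I(f,g)$ is filtered and every
$\kappa$ is an equivalence. We call it \emph{closed} if in addition every
$I(f,g)$ has a terminal object $[f,g]$, the \emph{internal Hom}.
\end{defn}

Thus $H$ is closed exactly when there are maps $[f,g]\otimes f\to g$ inducing
equivalences $R(w,[f,g])\simeq H(w\otimes f,g)$ for all $w$. We use the terms
\emph{layerwise (ind-)closed} and \emph{(ind-)closed complex} as in the
introduction.

\begin{observation}\label{obs:indclosed}\
\begin{enumerate}
\item[(i)] If $H$ is (ind-)closed over $R$, then so is $\iota_jH$ over
$\iota_jR$ for $j\geq1$. Indeed, $I(f,g)$ is unchanged, and cores preserve
filtered colimits.
\item[(ii)] If $R$ and $H$ are $\infty$-categories, then $\kappa$ is always
an equivalence: it expresses the presheaf $H(-\otimes f,g)$ as the colimit of
representables over its $\infty$-category of elements. So $H$ is ind-closed
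exactly when these presheaves are ind-objects.
\item[(iii)] In the situation of (ii), a filtered colimit
$H=\colim_\alpha H_\alpha$ of ind-closed $R$-modules is ind-closed. Any $f,g$
come from a common stage, and $H(-\otimes f,g)$ is then the filtered colimit
of the presheaves $H_\alpha(-\otimes f,g)$ over the later stages. Ind-objects
are closed under filtered colimits \cite[\S5.3.5]{HTT}.
\end{enumerate}
\end{observation}

\begin{thm}\label{thm:complete}
The cores of a layerwise ind-closed object of $\SM_n$ form an affine
sequence. The functor $U$ is an equivalence from such objects to the complete
ind-closed objects of $\Ch_{n-1}$, and it restricts to an equivalence between
the closed objects on the two sides.
\end{thm}

\begin{proof}
Let $X$ be layerwise ind-closed, and let $k\le n-2$. The functor
$\iota_{k+1}X\to\iota_{k+2}X$ is $k$-surjective. Its projection maps
\eqref{eq:kaffine} are the maps $\kappa$, with $w=\one$, for the $k$-layers
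of $\iota_{k+2}X$. They are equivalences by
Observation~\ref{obs:indclosed}(i). So the tower of cores is affine, and
Theorem~\ref{thm:affine} shows that $U$ is fully faithful on these objects.
The complex $UX$ is complete by construction. The fibres of $\partial_k$ are
$k$-layers of $\iota_{k+1}X$, so $UX$ is ind-closed, and it is closed if $X$
is layerwise closed.

Conversely, take a complete ind-closed complex, and write it as $UA$ with $A$
affine. We show in three steps that $A$ is the tower of cores of a layerwise
ind-closed object.

\emph{Step 1: for $k\le n-2$, the $k$-layers of $A_{k+1}$ are ind-closed over
$Z_k$.} For $k=0$ this is the hypothesis on $Z_0$. Let $k\geq1$. Since
$A_k\to A_{k+1}$ is $(k-1)$-affine, every $k$-layer of $A_{k+1}$ has the form
\[
H'(f,g)\simeq\colim_{z\in I(f,g)}\phi_k(z)
\]
for a $(k-1)$-layer $H$ of $A_k$. This equivalence is $Z_k$-linear by
Observation~\ref{obs:linear}. The colimit is filtered by induction, and its
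terms are ind-closed by hypothesis. Now apply
Observation~\ref{obs:indclosed}(iii). If the complex is closed, the same
induction shows that the layer is $\phi_k([f,g])$, and hence closed.

\emph{Step 2: for $k\le n-2$, the functor $A_{k+1}\to\iota_{k+1}A_{k+2}$ is
an equivalence.} It is $k$-surjective, so it suffices to consider
$(k+1)$-layers. For a $k$-layer $H$ of $A_{k+1}$ and $f,g\in H$ we have a
commutative square
\[
\begin{tikzcd}
\colim_{z\in I(f,g)}Z_k(\one,z)\ar[r]\ar[d] & H(f,g)\ar[d]\\
\colim_{z\in I(f,g)}\iota_0\phi_{k+1}(z)\ar[r] & \iota_0H'(f,g).
\end{tikzcd}
\]
The top map is an equivalence by Observation~\ref{obs:indclosed}(ii), and the
left map by completeness. The bottom map is an equivalence by
\eqref{eq:kaffine}, since $I(f,g)$ is filtered by Step~1. Hence so is the
right map. Putting $X=A_n$, we conclude that $A_j\simeq\iota_jX$ for all $j$.

\emph{Step 3: $X$ is layerwise ind-closed.} Fix $k\le n-2$, a $k$-layer of
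$X$, and objects $f,g$ in it. By Step~2, the corresponding layers of $A_j$
for $j\geq k+1$ all give the same $I(f,g)$. By Step~1 it is filtered, and in
the closed case it has a terminal object. Fix $w\in Z_k$, and let $\kappa_j$
be the map $\kappa$ for the layer of $A_j$. It remains to see that $\kappa_n$
is an equivalence.

Lemma~\ref{lem:all w} shows that $\kappa_{k+2}$ is an equivalence. For
$k+2\le j<n$, Proposition~\ref{prop:attach} gives
\[
A_{j+1}\simeq B^{j-1}Z'\otimes_{B^{j-1}Z_{j-1}}A_j,
\qquad Z'=\Omega^{j-1}A_{j+1}.
\]
The map $\kappa_j$ is an $\Omega^{k+1}A_j$-linear map from a colimit of
$(k+1)$-layers to a $(k+1)$-layer, and $k+1\le j-1$. Base change preserves
colimits. Therefore Lemma~\ref{lem:base change} identifies $\kappa_{j+1}$
with the base change of $\kappa_j$ along
$B^{j-k-2}Z_{j-1}\to B^{j-k-2}Z'$. By induction, $\kappa_n$ is an
equivalence.
\end{proof}

\section{Extensions and limitations}\label{sec:extensions}

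We pass to infinite and unbounded complexes in \S\ref{sec:infinite} and
describe localization in \S\ref{sec:localization}. In \S\ref{sec:sharp} we
show that the hypotheses of our theorems cannot be omitted.

\subsection{Infinite and unbounded complexes}\label{sec:infinite}

Let $\Seq_\infty$, $\Ch_\infty$ and $\SM_\infty$ be the limits of the finite
versions, along the functors that forget the top term or take cores. An
object of $\SM_\infty$ is \emph{layerwise (ind-)closed} if all its cores are.
Since filtered colimits and equivalences are detected on cores, this says
that all its layers are (ind-)closed.

Define $\Omega(A_1\to A_2\to\cdots)=(\Omega A_2\to\Omega A_3\to\cdots)$, and
let $t$ forget the bottom degree of a complex. As in \cite[\S4.2]{HN},
\emph{categorical prespectra}, \emph{categorical spectra} and \emph{unbounded
complexes} are the objects of the limits of $\Seq_\infty$ along $\Omega$, of
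$\SM_\infty$ along $\Omega$, and of $\Ch_\infty$ along $t$, respectively. We
say that such an object is affine, (ind-)closed or complete if all its
components are.

\begin{cor}\label{cor:infinite}
Theorems~\ref{thm:affine} and~\ref{thm:complete} hold for $n=\infty$.
Unfolding also gives equivalences
\begin{align*}
\{\text{affine categorical prespectra}\}&\simeq\{\text{unbounded complexes}\},\\
\{\text{ind-closed categorical spectra}\}&\simeq
\{\text{complete ind-closed unbounded complexes}\},
\end{align*}
and the second restricts to the closed objects.
\end{cor}

\begin{proof}
The functor $U$ commutes with forgetting the top term, and this operation
preserves all the properties involved. So the equivalences pass to the limit
over $n$. So does statement (b) in the proof of Theorem~\ref{thm:affine},
which gives the adjunction.

Next, $U\Omega\simeq tU$ by definition. Every $k$-layer of $\Omega A$ is a
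$(k+1)$-layer of $A$, with the same action. Hence $\Omega$ preserves affine
sequences and layerwise (ind-)closed objects. The functor $t$ preserves
completeness, and it preserves (ind-)closedness because $Z_1$ is a fibre of
$\partial_1$. We may therefore take the limit along $\Omega$ and $t$.
\end{proof}

\subsection{Localization}\label{sec:localization}

Regard connective spectra as grouplike symmetric monoidal
$\infty$-groupoids, and let $L$ be the left adjoint of their inclusion into
$\SM_n$. It inverts all cells and then group completes.

\begin{cor}\label{cor:cofibre}
If $A$ is an affine sequence with chains $C_k$, then there are cofibre
sequences of connective spectra
\[
\Sigma^{k}LC_{k+1}\longrightarrow LA_{k+1}\longrightarrow LA_{k+2}.
\]
\end{cor}

\begin{proof}
Let $E$ be a connective spectrum. By Proposition~\ref{prop:attach}, an
extension of $A_{k+1}\to E$ to $A_{k+2}$ is a map of commutative algebras
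$\phi_{k+1}\to\Omega^kE(\one,-)|_{Z_k}$. After unstraightening, this is a
symmetric monoidal lift of $C_{k+1}\to Z_k\to\Omega^kE$ to
$(\Omega^kE)_{\one/}\simeq0$. Thus $\Map(LA_{k+2},E)$ is, naturally in $E$,
the fibre of $\Map(LA_{k+1},E)\to\Map(\Sigma^kLC_{k+1},E)$.
\end{proof}

\subsection{The hypotheses cannot be omitted}\label{sec:sharp}

\begin{example}\label{ex:conservative}
For $n\geq2$, unfolding is not conservative on $\SM_n$. Let $X$ be obtained
from $B^2\mathbb N$ by adjoining a disjoint tensor unit. Then
$X(\one,\one)$ is a point, and $X(\one,x)$ is empty for the other object $x$.
So $\iota_1X\to X$ induces an equivalence on unfoldings, although $X$ has
non-invertible $2$-morphisms.
\end{example}

\begin{example}\label{ex:surjective}
For $n\geq2$, some complete complex is not of the form $UX$ with
$X\in\SM_n$. We construct one from ordinary categories.

Given a poset $P$, let $\widetilde P$ be obtained by adjoining a new object
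with exactly two morphisms $f_p,g_p$ to each $p\in P$, compatible with the
order. Let $J$ be the poset $a\leftarrow c\to b$, and let
$J^\triangleright$ have the additional maximum $y$. Put $E=\widetilde J$,
with new object $\one$, and $M=\widetilde{J^\triangleright}$, with new object
$x$. Let $\mu\colon E\to M$ be the inclusion, so that $\mu(\one)=x$.

Let $Z$ be $E\amalg M$ with a terminal object $\top$ adjoined. Declare $\one$
to be the tensor unit, put $e\otimes x=x\otimes e=\mu(e)$ for $e\in E$, and
let all remaining products be $\top$. The objects $\one$ and $x$ receive only
identity morphisms, so these rules define a functor $Z\times Z\to Z$. Any
product of three non-units is $\top$, so this functor is strictly associative
and commutative.

Define $\phi\colon Z\to\Cat_1$ as follows. It takes $\one$ and $\top$ to a
point, and every object of $M$ to $\emptyset$. The category $\phi(c)$ is a
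single arrow $\alpha\colon f\to g$. The categories $\phi(a)$ and $\phi(b)$
are obtained from it by freely adjoining a left and a right inverse of
$\alpha$, respectively. The morphisms $f_p,g_p$ of $E$ select the objects
$f,g$. This functor is lax symmetric monoidal, because each structure map is
a unit map, has empty source, or has a point as its target. Only identities
are invertible in the categories $\phi(z)$, so $\iota_0\phi=Z(\one,-)$. Thus
$(Z,\phi)$ is a complete complex with $Z_1=0$, and we extend it by zero to
length $n-1$.

Suppose that it is $UX$. Tensoring with $x$ and composing with $\mu(c)\to y$
gives a functor $\phi(c)\to\iota_1X(x,y)$ that factors through both $\phi(a)$
and $\phi(b)$. The image of $\alpha$ therefore has a left and a right
inverse, and is invertible. This identifies $f_y$ with $g_y$ in
$\iota_0X(x,y)=Z(x,y)$, a contradiction.
\end{example}

\begin{propn}\label{prop:sharp}
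Let $A\in\SM_1$ be idempotent complete. Every essentially surjective
symmetric monoidal functor $A\to A'$ with $A'\in\SM_2$ is affine if and only
if $A$ is rigid.
\end{propn}

\begin{proof}
If $A$ is rigid, then $I(f,g)$ has the terminal object $f^\vee\otimes g$, and
\eqref{eq:theta} is the equivalence
$A'(\one,f^\vee\otimes g)\simeq A'(f,g)$.

For the converse, fix $x\in A$. Define an ordinary category $A'$ with the
objects of the homotopy category $hA$, and with
\[
A'(p,q)=hA(p,q)\amalg hA(p,x\otimes q)\amalg\{*\}.
\]
Give the three summands weights $0$, $1$ and $2$. Composites and tensor
products of total weight at most $1$ are formed in $hA$, moving the factor
$x$ to the front. Those of larger total weight are $*$. This makes $A'$
symmetric monoidal, and $A\to A'$ is essentially surjective.

If this functor is affine, then the morphism $x\to\one$ of weight $1$ given
by $\mathrm{id}_x$ comes from a term of the colimit \eqref{eq:theta}. By
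comparing weights, we obtain morphisms $u\colon\one\to x\otimes z$ and
$v\colon z\otimes x\to\one$ of $A$ with
$(x\otimes v)(u\otimes x)\simeq\mathrm{id}_x$.

Now work in presheaves on $A$, which are closed under Day convolution. The
adjoint $\bar v\colon z\to[x,\one]$ of $v$ gives a map
$(x\otimes\bar v)u\colon\one\to x\otimes[x,\one]$. Together with evaluation
it satisfies one triangle identity. The other follows from the universal
property of $[x,\one]$, so $[x,\one]$ is dual to $x$. That second identity
also says that
\[
[x,\one]\longrightarrow[x,\one]\otimes x\otimes z\longrightarrow z
\]
is a section of $\bar v$. So the dual is a retract of $z$, and hence lies in
$A$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

In \S\ref{sec:rigid} we recover the rigid unfolding theorems and prove
Theorem~\ref{intro:groupoid}. In \S\ref{sec:nonrigid} we give examples that
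lie outside the rigid theory.

\subsection{The rigid case}\label{sec:rigid}

Recall that $X$ is \emph{left $m$-rigid} if $\Omega^iX$ has duals for objects
for $i<m$, and every morphism $\one\to x$ in $\Omega^iX$ has a left adjoint
for $i<m-1$. If $D$ is left $2$-rigid and $f,g\colon\one\to x$ are morphisms
in $D$, then adjunction gives an equivalence
\begin{equation}\label{eq:adjoint}
D(\one,x)(f,g)\simeq\Omega D(g^Lf,\one),
\end{equation}
natural in $f$.

\begin{propn}\label{prop:rigid}
Let $X\in\SM_n$ be left $(k+1)$-rigid, with $k<n$. Then its $k$-layers are
closed, and every symmetric monoidal functor out of $X$ preserves their
internal Homs.
\end{propn}

\begin{proof}
For $k=0$ we have $[f,g]=f^\vee\otimes g$. Let $k\geq1$ and put
$D=\Omega^{k-1}X$. By induction, every $k$-layer is equivalent as an
$\Omega D$-module to some $D(\one,x)$, compatibly with any given functor out
of $X$. For $f,g\colon\one\to x$ and $w\in\Omega D$, the equivalence
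\eqref{eq:adjoint} and duality in $\Omega D$ give
\[
D(\one,x)(w\otimes f,g)\simeq\Omega D(w\otimes g^Lf,\one)
\simeq\Omega D\bigl(w,(g^Lf)^\vee\bigr).
\]
So $[f,g]=(g^Lf)^\vee$. Symmetric monoidal functors preserve duals and
adjoints, and hence this internal Hom.
\end{proof}

A \emph{skeletal sequence} in the sense of \cite{HN} is an object of $\Seq_n$
in which $A_j$ is left $j$-rigid and $A_{k+1}\to A_{k+2}$ is $k$-surjective.

\begin{cor}[{\cite[Theorems A and C]{HN}}]
Skeletal sequences are exactly the affine sequences whose unfolding has rigid
terms. Left $n$-rigid objects of $\SM_n$ correspond to complete complexes
with rigid terms.
\end{cor}

\begin{proof}
For a skeletal sequence, \eqref{eq:kaffine} is the map
$Z'(\one,[f,g])\to H'(f,g)$. It is an equivalence by
Proposition~\ref{prop:rigid}, so the sequence is affine.

We use the following criterion from \cite[3.3.29]{LurieCob} and
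\cite[\S3.1]{HN}, whose proof is a direct comparison of triangle identities.
If $Z\to D$ is an essentially surjective symmetric monoidal functor from a
rigid $\infty$-category to an $(\infty,2)$-category, then the
unstraightening of $D(\one,-)|_Z$ is rigid if and only if $D$ is left
$2$-rigid. It shows that skeletal sequences have rigid unfoldings.

Conversely, suppose that $A$ is affine with rigid unfolding. By surjectivity,
the objects of $\Omega^iA_j$ for $i<j$ come from $Z_i$, and so have duals.
Its morphisms $\one\to x$ for $i<j-1$ come from $\Omega^iA_{i+2}$, where they
have left adjoints by the criterion. So $A$ is skeletal. In particular, rigid
complexes are closed by Proposition~\ref{prop:rigid}, and the second
assertion follows from Theorem~\ref{thm:complete}.
\end{proof}

\begin{thm}\label{thm:groupoid}
Let $X$ be a left $(k+1)$-rigid symmetric monoidal higher category such that
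$\Omega^kX$ is an $\infty$-groupoid. Then $X$ is an $\infty$-groupoid. This
applies in particular to every left $(n+1)$-rigid object of $\SM_n$.
\end{thm}

\begin{proof}
Each $\Omega^iX$ with $i<k$ is left $2$-rigid. By descending induction on
$i$, it suffices to show that a left $2$-rigid $D$ is an $\infty$-groupoid
whenever $\Omega D$ is.

By \eqref{eq:adjoint}, all Homs in $D(\one,x)$ are spaces, so $D(\one,x)$ is
an $\infty$-category. Let $\alpha\colon f\to f'$ be a morphism in it. For
every $g$, composition with $\alpha$ corresponds under \eqref{eq:adjoint} to
composition with $g^L\alpha\colon g^Lf\to g^Lf'$. This is a morphism of
$\Omega D$, and hence invertible. By the Yoneda lemma, $\alpha$ is
invertible. Thus $D(x,y)\simeq D(\one,x^\vee\otimes y)$ is always an
$\infty$-groupoid, and $D$ is an $\infty$-category.

We conclude as in \cite[\S3.1]{HN}. Every morphism out of $\one$ now has an
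adjoint in an $\infty$-category, and so is invertible. Applied to
coevaluations, this shows that all objects are invertible. Applied to the
transpose of a morphism $u\colon x\to y$, it shows that $x^\vee\otimes u$,
and hence $u$, is invertible.
\end{proof}

\subsection{Examples without duals}\label{sec:nonrigid}

\begin{example}
Suppose that $Z_k$ has finite colimits and that
$-\otimes f\colon Z_k\to\phi_k(z)$ preserves them for all $z$ and $f$. Then
each $I(f,g)$ has finite colimits, and so is filtered. If this holds in all
degrees below the top, the complex is ind-closed. This applies, for instance,
when the fibres are small stable $\infty$-categories and the actions are
exact.
\end{example}

\begin{example}
Consider the large Morita $(\infty,3)$-category of algebras in $\PrL$
\cite{Morita,JFS}. Its objects are dualizable, so its $0$-layer is closed.
Its $1$-layers are $(\infty,2)$-categories of bimodules. They are closed over
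$\PrL$, with $[M,N]$ the presentable $\infty$-category of colimit-preserving
bimodule functors. So Theorem~\ref{intro:complete} applies. This category is
not left $2$-rigid, since $\PrL$ has non-dualizable objects.
\end{example}

\begin{propn}\label{prop:hull}
Let $2\le n<\infty$ and $X\in\SM_n$. After enlarging the universe $n-1$
times, there is a symmetric monoidal functor from $X$ to a layerwise closed
$(\infty,n)$-category that is an equivalence on all $(n-1)$-layers of $X$.
\end{propn}

\begin{proof}
By Theorem~\ref{thm:presheaves}, $PH=Q(H^{\op})$ is a lax symmetric monoidal
functor from small to large $(\infty,m+1)$-categories, and the Yoneda
embedding $H\to PH$ is a symmetric monoidal transformation. Take $m=n-k-1$
and change enrichment $k$ times along it \cite[\S5.7]{GH}. We obtain a
symmetric monoidal functor $X\to P_kX$ that is essentially surjective on
$i$-layers for $i<k$, and is $H\to PH$ on $k$-layers.

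The $k$-layers of $P_kX$ are closed. Indeed, for $f\in PH$ the functor
$-\otimes f\colon P\Omega^kX\to PH$ is a morphism of $\PrV$, and so has an
enriched right adjoint.

If the $i$-layers of $X$ are closed for some $i<k$, then so are those of
$P_kX$. To see this, note that their objects all come from $X$. For such
objects, the map $\Omega^iP_kX(w,[f,g])\to H'(w\otimes f,g)$ is obtained by
applying $P_{k-i-1}$ to the corresponding equivalence for $X$.

It follows that $P_{n-2}\cdots P_1P_0X$ is layerwise closed, where each step
is taken in the next universe. The $k$th step is fully faithful on
$k$-layers, with $k\le n-2$, and hence an equivalence on $(n-1)$-layers.
\end{proof}

We do not claim that this functor is injective on equivalence classes of
lower cells. Even so, there is no rigid analogue.

\begin{example}\label{ex:fin}
Let $X=B^{n-2}\mathrm{Fin}$, where finite sets carry the cartesian product.
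Suppose that $X\to Y$ is an equivalence on $(n-1)$-layers and that $Y$ is
left $(n-1)$-rigid. Then $\mathrm{Fin}$ is a full symmetric monoidal
subcategory of $\Omega^{n-2}Y$, in which $e=\emptyset$ has a dual. Since
$e\simeq e\otimes e$, coevaluation and evaluation give a morphism
\[
\one\longrightarrow e\otimes e^\vee\simeq e\otimes e\otimes e^\vee\longrightarrow e.
\]
This would be a map from a point to the empty set.
\end{example}

\end{document}
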